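# Learning Gaussian causal models with unknown interventions and environment-specific latent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbations of a system can reveal its causal structure even when their targets are unknown. When latent variables are present, methods for additive perturbations require that the distribution of these variables, or at least their effects, be the same in all environments. We show that no such invariance is needed. We consider a linear Gaussian model on $p$ observed variables in which each environment has its own $r$ latent variables, with their own effects. For every DAG, every additive intervention and almost every choice of latent effects, the confounding can be removed exactly. Roughly, this takes three environments when $r<p/3$, four when $r<p/2$, and $p^2/(p-r)^2$ for larger fractions of $p$. It remains possible until $r$ reaches the Ledermann bound, near $p-\sqrt{2p}$. For each $p\ge10$ we find the exact number of environments for all but at most two values of $r$. The interventional equivalence class is then the same as without latent variables. For $r\le p/11$, we also give a closed-form algorithm that uses three environments and attains the minimax rate $\sqrt{p/n}$ on well-conditioned models.

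## 1 Introduction

Under faithfulness, Gaussian observational data determine a directed acyclic graph (DAG) only up to its Markov equivalence class. Data from several environments, in which some variables have been perturbed, narrow this class down. This is true even when the targets of the perturbations are unknown (Tian and Pearl, 2001; Squires et al., 2020; Gamella et al., 2022).

Latent variables obstruct this reasoning, since a change in confounding can imitate an intervention. The usual remedy is to assume that the latent part of the system is invariant. The backShift procedure (Rothenhäusler et al., 2015) requires that the latent variables be unperturbed. Taeb et al. (2021) allow their distribution to change, but keep their effects on the observed variables fixed. Their guarantees also need either a sparse DAG with a few dense latent effects, or approximate knowledge of the latent perturbations.

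An unknown perturbation need not respect any of these invariances. A new laboratory or experimental batch brings its own latent variables. We therefore ask whether causal structure can be learned when *nothing* about the latent variables is shared between environments. We give three results.

1. **A sharp identifiability threshold.** Theorem 2 determines how many environments are needed to remove $r$ environment-specific latent variables. The DAG may be complete, and the edge weights and interventions are arbitrary. Only a null set of latent effects is excluded. As a consequence, a penalized likelihood score recovers the interventional equivalence class of the unconfounded model (Corollary 5).
2. **A polynomial-time algorithm.** For $r\le p/11$ and generic intervention strengths, a fixed number of matrix operations removes the confounding from three environments (Theorem 8). There is no search over DAGs.
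3. **An optimal rate.** On well-conditioned models, the algorithm has operator-norm error of order $\sqrt{p/n}$ with $n$ observations per environment (Theorem 9). This rate could not be improved even if the latent variables were observed.

### 1.1 Related work

Constraint-based methods permit arbitrary latent variables and unknown targets (Mooij et al., 2020; Jaber et al., 2020). They obtain little information when the confounding affects all variables. Sparse-plus-low-rank methods handle such confounding within a single environment, provided the graph is sparse and the latent effects are incoherent (Chandrasekaran et al., 2012; Frot et al., 2019). Xu et al. (2026) allow the confounding to vary between domains. They assume that the confounded noise vector is identifiable, as it is for instance when the domains rescale its coordinates in sufficiently varied ways. Table 1 compares the closest methods for additive interventions.

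| Method | Latent distribution may change | Latent effects may change | Further restriction |
|---|---|---|---|
| backShift | no | no | heterogeneous interventions |
| Taeb et al. (2021) | yes | no | sparsity and incoherence, or approximately known latent perturbations |
| This paper | yes | yes | generic latent effects, $r$ below the Ledermann bound |

*Table 1: Assumptions on the latent variables.*

Study-specific factors are familiar from multi-study factor analysis (De Vito et al., 2019), where the shared component is a factor model rather than a causal model. Theorem 2 is a causal, multi-environment counterpart of generic identifiability below the Ledermann bound (Shapiro, 1985; Bekker and ten Berge, 1997). Counting parameters to obtain a necessary number of regimes goes back to Rigobon (2003), for fixed latent effects.

Our algorithm uses the commutator of Strassen (1983). The idea of locating hidden subspaces by intersecting images of commutators is due to Koiran (2024, 2025). His uniqueness theorem for tensors needs at least four slices and pairwise independent factors in the third mode. Here there are three slices, and all latent variables of one environment share the same factor.

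### 1.2 Notation

We write $[p]=\{1,\dots,p\}$, $\mathrm{Id}$ for the identity, and $\mathbb D^p_{++}$ for the positive-definite diagonal matrices. For a matrix $M$, the column space is $\mathrm{col}(M)$, the pseudoinverse is $M^+$, the operator norm is $\|M\|$, and the smallest singular value is $\sigma_{\min}(M)$. We write $B\sim\mathcal D$ if $B_{ji}\ne0$ only when $i\to j$ in the DAG $\mathcal D$. The number of edges of $\mathcal D$ is $\|\mathcal D\|_0$. The class $\mathcal I\text{-MEC}(\mathcal D)$ consists of the DAGs that are Markov equivalent to $\mathcal D$ and give each node of $\mathcal I$ the same parents as $\mathcal D$.

## 2 Modeling framework

In each environment $e\in[m]$, the observed vector $X^e\in\mathbb R^p$ satisfies

$$X^e=BX^e+\Gamma_eH^e+\epsilon^e,\qquad H^e\sim\mathcal N(0,\mathrm{Id}_r),\quad \epsilon^e\sim\mathcal N(0,\Omega_e).\tag{1}$$

Here $H^e$ and $\epsilon^e$ are independent, $\Omega_e\in\mathbb D^p_{++}$, and the support of $B$ is an unknown DAG $\mathcal D^\star$. Additive interventions change the noise variances. Their unknown targets form the set

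$$\mathcal I^\star=\{i:[\Omega_e]_{ii}\text{ is not constant in }e\}.$$

The matrices $\Gamma_e\in\mathbb R^{p\times r}$ are unrelated to each other. Dependence among the latent variables of an environment is absorbed into $\Gamma_e$. The model of Taeb et al. (2021) is the submodel $\Gamma_e=\Gamma\Psi_e^{1/2}$.

Let $A=(\mathrm{Id}-B)^{-1}$ be the matrix of total effects. The covariance of $X^e$ is

$$\Sigma_e=S_e+L_e,\qquad S_e=A\Omega_eA^T,\qquad L_e=A\Gamma_e\Gamma_e^TA^T.\tag{2}$$

We call $S_e=\mathrm{Cov}(X^e\mid H^e)$ the *deconfounded covariance*. The tuple $S=(S_1,\dots,S_m)$ is what we would observe without confounding. A parameter $(B',\{\Omega_e',\Gamma'_e\})$ of (1), on any DAG, is *compatible* if it produces the same $\Sigma_1,\dots,\Sigma_m$.

**Definition 1.** We say that *$m$ environments suffice* for $(p,r)$ if the following holds for every $(B,\{\Omega_e\})$ and Lebesgue-almost every $(\Gamma_1,\dots,\Gamma_m)$: all compatible parameters have the same deconfounded covariances. The least such $m$ is denoted by $m^\star(p,r)\in\mathbb N\cup\{\infty\}$.

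If $m$ environments suffice, so does any larger number, by restriction to subsets. The competing parameters are not required to be generic, and they may use fewer than $r$ latent variables. Hence, when $m\ge m^\star(p,r)$, the value $r$ is itself identified as the smallest number that fits.

## 3 Identifiability guarantees

### 3.1 The number of environments

Put

$$q=p-r,\qquad \nu=\binom{q+1}2-p .$$

The number $\nu$ counts the degrees of freedom of a factor model with $r$ factors. The condition $\nu>0$ says that $r$ is below the Ledermann bound $p-(\sqrt{8p+1}-1)/2$.

**Theorem 2 (Number of environments).** Let $p\ge10$ and $1\le r<p$. Then

$$m^\star(p,r)=\begin{cases}3&\text{if }3r\le p-4,\\ 3\text{ or }4&\text{if }p-3\le 3r\le p,\\ 4&\text{if }3r>p\text{ and }2r\le p-3,\\ \big\lfloor\binom p2/\nu\big\rfloor+1&\text{if }2r\ge p-2\text{ and }\nu>0,\\ \infty&\text{if }\nu\le0.\end{cases}$$

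The proof is in Appendix A. For example, take $p=100$. Three environments remove 32 latent variables each, four remove 48, and fourteen remove 70. No number of environments removes 87.

The fourth case has a simple reading. Each environment imposes $\nu$ constraints on the $\binom p2$ possible edge weights. Global identifiability holds as soon as the constraints outnumber the weights, whatever the interventions are, and even if there are none. For small $r$ this count is too optimistic: it predicts that two environments suffice.

### 3.2 Equivalence class characterization

Once $S$ is identified, causal discovery proceeds as it would without latent variables. Call $([\Omega_e]_{ii}/[\Omega_1]_{ii})_{e\in[m]}$ the *profile* of variable $i$.

**Assumption 3.** The profile of each $i\in\mathcal I^\star$ differs from that of every other variable.

**Assumption 4.** The distribution $\mathcal N(0,S_1)$ is faithful to $\mathcal D^\star$.

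Let $\hat\Sigma_e$ be the sample covariance of $n$ independent observations from environment $e$. Following Taeb et al. (2021), we score a DAG and a target set by penalized likelihood:

$$\mathrm{score}(\mathcal D,\mathcal I)=\min\sum_{e=1}^m\Big(\log\det\Sigma'_e+\mathrm{tr}(\Sigma_e'^{-1}\hat\Sigma_e)\Big)+\lambda_n\big(\|\mathcal D\|_0+|\mathcal I|\big).$$

The minimum is over covariances of the form (2) with $B'\sim\mathcal D$ and targets contained in $\mathcal I$. As in that work, the parameters range over a compact set. We take it large enough to contain a compatible parameter for every pair $(\mathcal D,\mathcal I)$ that has one.

**Corollary 5 (Equivalence class characterization).** Let $m\ge m^\star(p,r)$ and let Assumption 3 hold. For almost every $(\Gamma_1,\dots,\Gamma_m)$:

(a) Every compatible parameter has target set $\mathcal I^\star$. It satisfies $B'_{i,:}=B_{i,:}$ and $A'_{:,i}=A_{:,i}$ for all $i\in\mathcal I^\star$.

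(b) Under Assumption 4, the DAGs with fewest edges among those carrying a compatible parameter are exactly the members of $\mathcal I^\star\text{-MEC}(\mathcal D^\star)$.

(c) Suppose also that $\lambda_n\to0$ and $n\lambda_n\to\infty$. With probability tending to one, every minimizer $(\hat{\mathcal D},\hat{\mathcal I})$ of the score has $\hat{\mathcal I}=\mathcal I^\star$ and $\hat{\mathcal D}\in\mathcal I^\star\text{-MEC}(\mathcal D^\star)$.

The proof is in Appendix B. The estimator needs no incoherence constraint and no knowledge of the latent perturbations.

### 3.3 Latent variables with invariant effects

Exactly invariant latent effects form a null set, so Theorem 2 does not cover them. The next result allows both kinds of latent variables at once. Let $\mathcal S_h$ be the set of tuples

$$S_e=A(\Omega_e+\Lambda\Psi_e\Lambda^T)A^T,\qquad \Lambda\in\mathbb R^{p\times h},\quad \Psi_e\succeq0 .$$

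This is the model of Taeb et al. (2021) with $h$ latent variables. The set $\mathcal S_0$ consists of the tuples $S$ in (2).

**Proposition 6 (Reduction to invariant effects).** Let $3r+4h+4\le p$ and $m\ge4h+5$. Fix any $S\in\mathcal S_h$ and put $\Sigma_e=S_e+L_e$, with $L_e$ as in (2). For almost every $(\Gamma_1,\dots,\Gamma_m)$ the following holds. If $S'\in\mathcal S_h$ and each $\Sigma_e-S'_e$ is positive semidefinite of rank at most $r$, then

$$\sum_e\mathrm{rank}(S'_e-S_e)\le4h.$$

The proof is in Appendix C. In particular, $S'_e=S_e$ in all but at most $4h$ environments. Any identifiability result for invariant effects that survives the deletion of $4h$ environments therefore also holds under additional environment-specific confounding.

## 4 Removing the latent effects in polynomial time

### 4.1 A closed-form algorithm

We now take $m=3$. Throughout, $\{e,f,g\}=\{1,2,3\}$. Define, up to sign,

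$$C_g=\Sigma_e\Sigma_g^{-1}\Sigma_f-\Sigma_f\Sigma_g^{-1}\Sigma_e .$$

Without latent variables this matrix is zero, whatever the DAG. With them it has rank at most $6r$, and its column space reveals the latent effects.

> **Algorithm 1.** *Input:* $\Sigma_1,\Sigma_2,\Sigma_3$, or estimates of them, and $r$.
>
> 1. For each $g$, let $\Pi_g$ be the orthogonal projector onto the $6r$ leading left singular vectors of $C_g$.
> 2. For each $e$, let the columns of $Q_e$ be $r$ leading orthonormal eigenvectors of $\Pi_f+\Pi_g$.
> 3. For each $e$, order the other two indices as $f,g$. Let $\Pi$ project onto the orthogonal complement of the columns of
> $$[\,Q_e,\ Q_f,\ \Sigma_e\Sigma_g^{-1}Q_g,\ \Sigma_f\Sigma_g^{-1}Q_g,\ \Sigma_e\Sigma_g^{-1}Q_f\,].$$
> Set $Z=Q_e^T\Sigma_g^{-1}\Sigma_f\Pi$ and $\hat L_e=(\Sigma_e\Sigma_g^{-1}\Sigma_f-\Sigma_f\Sigma_g^{-1}\Sigma_e)Z^+Q_e^T$.
>
> *Output:* $\hat S_e=\Sigma_e-(\hat L_e+\hat L_e^T)/2$.

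Let $V_g\in\mathbb R^{p\times6r}$ have the six blocks $\Omega_g^{-1}\Omega_a\Gamma_b$ with $a\ne b$. Both $V_f$ and $V_g$ contain the block $\Gamma_e$. Let $W_e\in\mathbb R^{p\times11r}$ be $[V_f,V_g]$ with one copy of this block removed.

**Assumption 7.** The matrices $W_1,W_2,W_3$ have full column rank.

When few variables are perturbed, this assumption can fail, but a simpler formula applies. With $\Pi$ the orthogonal projector onto $\ker(\Sigma_f-\Sigma_g)$ and $M=\Sigma_e-\Sigma_f$, set

$$\hat S_e=\Sigma_e-M\Pi(\Pi M\Pi)^+\Pi M.\tag{3}$$

**Theorem 8 (Exact recovery from three environments).**

(a) Under Assumption 7, Algorithm 1 returns $S_1,S_2,S_3$, and every compatible parameter has these deconfounded covariances.

(b) Let $1\le r\le p/11$. Fix any $B$, any $\mathcal I^\star\subseteq[p]$, and any noise variances outside $\mathcal I^\star$. Use (3) if $\mathrm{rank}(\Sigma_1-\Sigma_2)\le p-r$, and Algorithm 1 otherwise. For almost every choice of $\Gamma_1,\Gamma_2,\Gamma_3$ and of the $3|\mathcal I^\star|$ target variances, the output is $S_1,S_2,S_3$.

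The proof is in Appendix D. The cost is a fixed number of products, inversions and singular value decompositions of matrices of order at most $p$. In the setting of (b), one more eigendecomposition, of $S_2S_1^{-1}$, gives $\mathcal I^\star$ together with the direct causes and total effects of every target (see Appendix B).

*Remark.* Assumption 7 does not require dense latent effects. Suppose each of the $3r$ latent variables can be assigned four of its children in $\mathcal I^\star$, with no child assigned twice. The construction in Appendix D then shows that the assumption holds for almost all parameters with that support.

### 4.2 Finite-sample guarantees

Let $\rho_i=[\Omega_2]_{ii}/[\Omega_1]_{ii}$. Given a level $\tau>0$, we estimate the DAG in three steps:

1. Draw $i\to j$ whenever $i\ne j$ and $|[\hat S_2\hat S_1^{-1}]_{ji}|>\tau/2$, and take a topological order.
2. Regress each variable on its predecessors, using the covariance $\hat S_1$, to obtain $\hat B$.
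3. Keep the edges with $|\hat B_{ji}|>\tau/2$.

**Theorem 9 (Finite-sample recovery).** Let $\kappa\ge2$ be an upper bound on $\|A^{\pm1}\|$, $\|\Omega_e^{\pm1}\|$, $\|\Gamma_e\|$ and $1/\sigma_{\min}(W_e)$ for all $e$. There is an absolute constant $c_0$ with the following property. Let $t>0$ and suppose that

$$\varepsilon:=\kappa^{c_0}\sqrt{(p+t)/n}\le1.$$

Apply Algorithm 1 to the sample covariances. With probability at least $1-6e^{-t}$:

(a) $\max_e\|\hat S_e-S_e\|\le\varepsilon$.

(b) If $|B_{ji}|\min\{1,|\rho_i-\rho_j|\}\ge\tau>2\varepsilon$ for every edge $i\to j$, then the estimated DAG is $\mathcal D^\star$, and every row of $\hat B-B$ has Euclidean norm at most $\varepsilon$.

The proof is in Appendix E. There we also show that the rate in (a) is minimax optimal for fixed $\kappa$. Moreover, for random latent effects and heterogeneous interventions, $\kappa$ stays bounded while $r$ grows as a small multiple of $p$. In that regime, the total sample size need only be proportional to $p$.

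## 5 Discussion and Future Work

Invariance of the causal mechanisms among the observed variables is enough to separate them from generic confounding that changes in every environment. The positive population results use only second moments, so they also hold for non-Gaussian noise.

Several questions remain. For at most two values of $r$ near $p/3$, Theorem 2 does not decide between three and four environments. Our algorithm covers $r\le p/11$, and we do not know whether the rest of the identifiable range can be reached in polynomial time. Theorem 8(b) requires each target to have three different variances, so designs that perturb each target only once are identifiable but not covered by the algorithm. Finally, a numerical comparison with likelihood-based fitting would be useful.

# Supplementary Material

## A Proof of Theorem 2

All sets below are semialgebraic. We use two standard facts (Bochnak et al., 1998). Semialgebraic maps do not increase dimension. If such a map has image of dimension at most $a$ and fibers of dimension at most $b$, then its domain has dimension at most $a+b$.

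Symmetric matrices of corank at least $j$ have codimension $\binom{j+1}2$. In particular, the symmetric $p\times p$ matrices of rank $k$ have dimension $kp-\binom k2$.

Let $\mathcal L$ be the manifold of positive semidefinite $p\times p$ matrices of rank $r$. The map $\Gamma\mapsto A\Gamma\Gamma^TA^T$ is a submersion from the matrices of full column rank onto $\mathcal L$. It therefore suffices to show that the exceptional tuples $(L_e)$ have positive codimension in $\mathcal L^m$.

For $0\le k\le p$, put $t=\min\{\lceil k/2\rceil,q\}$ and define

$$\varphi(k)=tq-\binom t2,\qquad \psi(k)=\varphi(k)-k,\qquad \beta(k)=k(p-1)-\binom k2 .$$

We sort the competing tuples $S'$ by the ranks of $S'_e-S_e$. Lemma 10 counts the conditions that one competitor imposes on the latent effects. Lemma 11 counts the competitors, and Lemma 12 compares the two counts.

**Lemma 10.** Let $\Delta$ be symmetric of rank $k$. Each of the following sets has codimension at least $\varphi(k)$ in $\mathcal L$, and is empty if $k>2r$:

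(i) $\{L: L-\Delta\succeq0,\ \mathrm{rank}(L-\Delta)\le r\}$;

(ii) $\{L: x^T\Delta x=0\text{ for all }x\in\ker L\}$.

*Proof.* In (i), $\Delta$ is a difference of two matrices of rank at most $r$. In (ii), its form vanishes on a subspace of codimension $r$. Both force $k\le2r$.

An element of $\mathcal L$ is specified by its kernel $K$, of dimension $q$, and a positive-definite form on $\mathbb R^p/K$. The kernels form a Grassmannian of dimension $qr$. Put $K_0=K\cap\ker\Delta$ and fix $j=q-\dim K_0$.

Such a $K$ is determined by three objects: $K_0$, the $j$-dimensional image $\bar K$ of $K$ in $\mathbb R^p/\ker\Delta$, and a linear map $\bar K\to\ker\Delta/K_0$. These contribute

$$(q-j)(r-k+j)+j(k-j)+j(r-k+j)=qr-(q-j)(k-j)$$

dimensions. We show that in both cases $2j\le k$ and a further $\binom{j+1}2$ dimensions are lost.

In case (i), put $L'=L-\Delta$. Then $K\cap\ker L'=K_0$. Write $\mathbb R^p=K_0\oplus K_1\oplus U$ with $K=K_0\oplus K_1$. On $K_1$, the form $-\Delta=L'$ is positive definite. On a complement of $K_0$ in $\ker L'$, which has dimension at least $j$, the form $\Delta=L$ is positive definite. So $\Delta$ has at least $j$ eigenvalues of each sign, and $2j\le k$. Taking the Schur complement of the $K_1$ block of $L'$ gives

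$$\mathrm{rank}\big(L_{UU}-\Delta_{UU}+\Delta_{U1}\Delta_{11}^{-1}\Delta_{1U}\big)\le r-j.$$

For fixed $K$, this condition has codimension $\binom{j+1}2$ in the $r\times r$ block $L_{UU}$.

In case (ii), $\bar K$ is totally isotropic for the nondegenerate form $\bar\Delta$ on the $k$-dimensional quotient. Hence $2j\le k$. The map $Y\mapsto Y^T\bar\Delta Y$ is a submersion at every $k\times j$ matrix of rank $j$. So isotropy is a condition of codimension $\binom{j+1}2$ on $\bar K$.

In both cases the codimension is at least $f(j)=(q-j)(k-j)+\binom{j+1}2$, where $0\le j\le\min\{q,\lfloor k/2\rfloor\}$. In this range,

$$f(j)-f(j-1)=3j-q-k-1<0.$$

The minimum is thus attained at the largest $j$. Substituting that value gives $\varphi(k)$. ∎

**Lemma 11.** Fix $S\in\mathcal S_h$ and integers $0\le k_e\le p$. The set of $S'\in\mathcal S_h$ with $\mathrm{rank}(S'_e-S_e)=k_e$ for all $e$ has dimension at most

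$$hp+\min_e\beta(k_e)+(h+1)\sum_ek_e.$$

The bound with $h=0$ also holds for the set of tuples $(M+E_e)_e$ of ranks $k_e$, where $M$ is symmetric with zero diagonal and each $E_e$ is diagonal.

*Proof.* Relabel the environments so that $\beta(k_1)$ is minimal. There are finitely many causal orders, so fix one. Write $S'_e=A'\Omega'_eA'^T+N_e$, where the columns of all the $N_e$ lie in one $h$-dimensional subspace $U$.

The pair $(U,N_1)$ has $h(p-h)+\binom{h+1}2\le hp$ dimensions. The matrix $S'_1$ has at most $k_1+\beta(k_1)$ dimensions. Together they determine $A'$, by uniqueness of the Cholesky factorization of $S_1'-N_1$.

Fix these objects and let $e\ne1$. The $i$th column of

$$R=A'^{-1}(S'_e-S_e)A'^{-T}$$

lies in a fixed translate of the span of $A'^{-1}U$ and the $i$th coordinate vector. This translate has dimension at most $h+1$. A symmetric matrix of rank $k_e$ has a nonsingular principal submatrix $R_{JJ}$ with $|J|=k_e$, and then $R=R_{:,J}R_{JJ}^{-1}R_{J,:}$. So $R$ is determined by $k_e$ of its columns, and $S'_e$ contributes at most $(h+1)k_e$ dimensions.

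For the last assertion, $M+E_1$ determines $M$, and the same column argument applies to the other environments. ∎

**Lemma 12.** Let $p\ge10$ and $\nu>0$. Then $\psi(k)>0$ for $1\le k\le\min\{p,2r\}$, and the maximum of $\beta(k)/\psi(k)$ over this range is

$$\mu=\begin{cases}(2p-3)/(q-2)&\text{if }2r\le p-3,\\ 4+2/(q-1)&\text{if }2r=p-2,\\ \binom p2/\nu&\text{if }2r\ge p-1.\end{cases}$$

*Proof.* The hypotheses give $q\ge5$. The function $\beta$ is nondecreasing on $\{0,\dots,p\}$, since $\beta(k)-\beta(k-1)=p-k$. For $1\le t\le\min\{r,q\}$,

$$\psi(2t)=\frac{t(2q-3-t)}2>0,\qquad \psi(2t-1)=\psi(2t)+1.$$

So among $k\le2\min\{r,q\}$, only even $k$ can give the maximum. For these,

$$\frac{\beta(2t)}{\psi(2t)}=\frac{2(2p-1-2t)}{2q-3-t}.$$

The derivative in $t$ has the sign of $2p+5-4q$.

If $2r\le p-3$, the ratio decreases, and $t=1$ gives the first value. Otherwise the ratio increases. For $2r=p-2$, taking $t=r=q-2$ gives the second value. For $2r=p-1$, taking $t=r=q-1$ gives $2(2q-1)/(q-2)=\binom p2/\nu$.

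If $2r\ge p$, the range $2q\le k\le p$ also occurs. There $\psi(k)=\binom{q+1}2-k\ge\nu$ decreases while $\beta$ does not. The maximum is therefore $\beta(p)/\psi(p)=\binom p2/\nu$. ∎

*Proof of Theorem 2.*

**Sufficiency.** Let $\nu>0$ and $m>\mu$, and fix $S\in\mathcal S_0$. Suppose a compatible parameter has $S'\ne S$. Put $\Delta_e=S'_e-S_e$ and $k_e=\mathrm{rank}\,\Delta_e$. Then $L_e-\Delta_e=L'_e$, so $L_e$ lies in the set of Lemma 10(i).

For a fixed nonzero vector $(k_e)$, Lemmas 10 and 11 show that the pairs $(S',(L_e))$ form a set of dimension at most

$$m\dim\mathcal L+\min_e\beta(k_e)-\sum_e\psi(k_e).\tag{4}$$

Since $m>\mu$,

$$\sum_e\psi(k_e)>\frac1m\sum_e\beta(k_e)\ge\min_e\beta(k_e).$$

The projection of this set to $\mathcal L^m$ therefore has positive codimension. There are finitely many vectors $(k_e)$, so $m$ environments suffice.

It remains to evaluate $\mu$. If $2r\le p-3$, then $\nu>0$ and $\mu<4$. This range includes all $r\le p/3$. If $3r\le p-4$, then $\mu<3$. If $2r=p-2$, then $q\ge6$, and both $\mu$ and

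$$\binom p2\Big/\nu=4+\frac{2q-10}{q^2-3q+4}$$

lie strictly between 4 and 5. Together with the last case of Lemma 12, this proves all the upper bounds.

For necessity we treat four cases.

**Two environments never suffice.** Take $B=0$ and $\Omega_e=\mathrm{Id}$. Let $u,v$ be the first columns of $\Gamma_1,\Gamma_2$, and assume they are linearly independent. Replace them by

$$u'=u\cosh\theta+v\sinh\theta,\qquad v'=u\sinh\theta+v\cosh\theta.$$

Then $\Delta:=uu^T-u'u'^T=vv^T-v'v'^T$. For small $\theta\ne0$, the matrix $\mathrm{Id}+\Delta$ is positive definite and differs from $\mathrm{Id}$. Its Cholesky factorization gives a compatible parameter with $S_1'=S_2'=\mathrm{Id}+\Delta$.

**Three environments do not suffice if $2r\le p<3r$.** Again take $B=0$ and $\Omega_e=\mathrm{Id}$. Choose the latent effects so that $[\Gamma_1,\Gamma_2,\Gamma_3]$ has rank $p$ and each pair of blocks has rank $2r$. Let $(w_1,w_2,w_3)$ be a nonzero kernel vector. All the $w_e$ are nonzero. The vectors $g_e=\Gamma_ew_e$ sum to zero, and $g_1,g_2$ are independent. Put

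$$s_e=\|w_e\|^2,\qquad y=\frac{s_1+s_2-s_3}2,\qquad \omega=s_1s_2-y^2.$$

Shrinking $\Gamma_3$ and enlarging $w_3$ accordingly, we may assume $\omega<0$. Define

$$N=\frac1\omega\begin{pmatrix}s_2&y\\y&s_1\end{pmatrix},\qquad \Delta=[g_1,g_2]\,N\,[g_1,g_2]^T\ne0.$$

In the basis $g_1,g_2$, the vectors $g_e$ have coordinates $u_1=(1,0)$, $u_2=(0,1)$ and $u_3=(-1,-1)$. Let $\tilde u_e$ be $u_e$ rotated by a right angle. Then $\det N=1/\omega$ and $\tilde u_e^TN\tilde u_e=s_e/\omega$. Therefore

$$\det(u_eu_e^T/s_e-N)=\det N-\tilde u_e^TN\tilde u_e/s_e=0.$$

The form $u_eu_e^T/s_e-N$ is also positive at $\tilde u_e$, so it is positive semidefinite of rank one. It follows that

$$L_e-\Delta=\Gamma_e(\mathrm{Id}-w_ew_e^T/s_e)\Gamma_e^T+(g_eg_e^T/s_e-\Delta)$$

is positive semidefinite of rank at most $r$. Shrinking all the $\Gamma_e$ by a common factor ensures $\mathrm{Id}+\Delta\succ0$. Then $S'_e=\mathrm{Id}+\Delta$ comes from a compatible parameter. The kernel vector can be chosen continuously near this point, so the construction works on an open set of latent effects.

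**$m$ environments do not suffice if $m\nu<\binom p2$.** Let $\Theta$ be the manifold of parameters $(B,\{\Omega_e,L_e\})$ with $B$ strictly lower triangular. Since $\dim\mathcal L=\binom{p+1}2-\binom{q+1}2$,

$$\dim\Theta-m\binom{p+1}2=\binom p2-m\nu>0.$$

Let $\Phi$ map a parameter to $(\Sigma_e)$. On the nonempty open set where $d\Phi$ has maximal rank, the fibers of $\Phi$ have positive dimension. Distinct points of a fiber have distinct $S$, by uniqueness of the Cholesky factorization. Slicing this open set at a fixed $(B,\{\Omega_e\})$ proves the claim. If $\nu\le0$, the argument applies to every $m$.

**$m$ environments do not suffice if $m\nu=\binom p2$ and $2r\ge p-1$.** Now $m=\mu\ge2$, and $\Phi$ maps between manifolds of equal dimension. At $B=0$ and $\Omega_e=\mathrm{Id}$, the variations of $S$ are the tuples $\delta_e=M+E_e$ of Lemma 11.

A nonzero vector in the kernel of $d\Phi$ gives a tuple $\delta\ne0$ with each $\delta_e$ tangent to $\mathcal L$ at $L_e$. The form $\delta_e$ then vanishes on $\ker L_e$. By Lemmas 10(ii) and 11, such pairs $(\delta,(L_e))$ satisfy the bound (4), which is now at most $m\dim\mathcal L$. The condition is invariant under rescaling $\delta$, so the projection to $\mathcal L^m$ loses a further dimension. Hence some $(L_e)$ admits no such $\delta$, and $d\Phi$ is invertible there.

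Strictly upper triangular $B$ gives the same variations, so its differential is invertible at the same point. The images of the two parameterizations thus share a neighborhood. Consequently, every point of some nonempty open subset of $\Theta$ has a compatible parameter with $B'$ upper triangular. If $S'=S$, then $S_2S_1^{-1}$ is both lower and upper triangular, hence diagonal. This fails on a dense open subset of $\Theta$. Slicing as before completes the proof. ∎

## B Proof of Corollary 5

By Definition 1, every compatible parameter has the same $S$. Conversely, every factorization $S_e=A'\Omega'_eA'^T$ on a DAG extends to a compatible parameter, with $\Gamma'_e=A'^{-1}A\Gamma_e$.

(a) The matrices $S_eS_1^{-1}=A\Omega_e\Omega_1^{-1}A^{-1}$ commute, and their joint eigenvalues are the profiles. By Assumption 3, the profile of a target $i$ is a simple joint eigenvalue. Its spectral projector is $A_{:,i}(\mathrm{Id}-B)_{i,:}$.

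The $l$th diagonal entry of this projector is $A_{li}(\mathrm{Id}-B)_{il}$. It equals 1 for $l=i$, and it vanishes for $l\ne i$ by acyclicity. So the projector determines $i$. Its $i$th row and column are $(\mathrm{Id}-B)_{i,:}$ and $A_{:,i}$.

The projector depends only on $S$, so the same reasoning applies to any compatible parameter. The number of nonconstant profiles also depends only on $S$. This proves (a).

(b) Under faithfulness, any DAG to which $\mathcal N(0,S_1)$ is Markov has at least $\|\mathcal D^\star\|_0$ edges, with equality exactly for the DAGs Markov equivalent to $\mathcal D^\star$. On such a minimal DAG, $B'$ has no zero edge weight. By (a), the targets then have their true parents, so the DAG lies in $\mathcal I^\star\text{-MEC}(\mathcal D^\star)$. Conversely, every member of this class carries a factorization of $S$ (Gamella et al., 2022, Lemma 1).

(c) Subtract the unconstrained minimum $\sum_e(\log\det\hat\Sigma_e+p)$ from the likelihood term. If $(\mathcal D,\mathcal I)$ has no compatible parameter, the remainder converges in probability to a positive number, by compactness and uniform convergence. Otherwise, it lies between zero and its value at the true covariances, which is $O_P(1/n)$.

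Since $1/n\ll\lambda_n\ll1$, with probability tending to one every minimizer is a compatible pair of least penalty. Parts (a) and (b) identify these pairs. ∎

## C Proof of Proposition 6

For $k\le2r$ we have $\lceil k/2\rceil\le r\le q$. Hence

$$\varphi(k)\ge\frac k2\Big(q-\frac r2\Big)\ge k\Big(\frac p4+h+1\Big),\qquad \beta(k)\le kp.$$

By Lemmas 10(i) and 11, a rank vector $(k_e)$ occurs only for a null set of latent effects, unless

$$\sum_ek_e\le4h+4\min_ek_e.$$

This inequality gives $(m-4)\min_ek_e\le4h$. Since $m\ge4h+5$, it forces $\min_ek_e=0$. Therefore $\sum_ek_e\le4h$. ∎

## D Proof of Theorem 8

Fix $e,f,g$ and set

$$G_a=A\Gamma_a,\qquad P=S_g^{-1},\qquad T=(\mathrm{Id}+G_g^TPG_g)^{-1},\qquad R=PG_gT^{1/2}.$$

The Woodbury identity gives $\Sigma_g^{-1}=P-RR^T$ and $\Sigma_g^{-1}G_g=PG_gT$. Since diagonal matrices commute, $S_ePS_f=S_fPS_e$. Up to the order of its blocks, $AV_g$ equals

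$$F=[\,G_e,\ G_f,\ S_ePG_g,\ S_fPG_g,\ S_ePG_f,\ S_fPG_e\,].$$

**Lemma 13.** For every parameter of (1), $C_g=FT_1JT_1^TF^T$, where $J$ is a signed permutation matrix and $T_1$ is invertible.

*Proof.* Write $U\wedge V=UV^T-VU^T$. Expanding $\Sigma_g^{-1}$ and using $S_ePS_f=S_fPS_e$ gives

$$C_g=G_e\wedge(\Sigma_fPG_e)+(S_ePG_f)\wedge G_f+(\Sigma_fR)\wedge(\Sigma_eR).$$

Thus $C_g=YJY^T$ with

$$Y=[\,G_e,\ G_f,\ \Sigma_eR,\ \Sigma_fR,\ S_ePG_f,\ \Sigma_fPG_e\,].$$

Substituting $\Sigma_a=S_a+G_aG_a^T$ shows that $Y=FT_1$. Here $T_1$ is block upper triangular, with diagonal blocks $\mathrm{Id},\mathrm{Id},T^{1/2},T^{1/2},\mathrm{Id},\mathrm{Id}$. ∎

*Proof of Theorem 8(a).* By Assumption 7 and Lemma 13, $C_g$ has rank $6r$ and column space $\mathrm{col}(AV_g)$. Since $W_e$ has full column rank,

$$\mathrm{col}(C_f)\cap\mathrm{col}(C_g)=\mathrm{col}(G_e).$$

This intersection is the eigenspace of $\Pi_f+\Pi_g$ for its largest eigenvalue, 2. So Step 2 gives $Q_a=G_aN_a$ for each $a$, with $N_a$ invertible.

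Append the block $\Sigma_f\Sigma_g^{-1}Q_e$ to the five blocks in Step 3. By the Woodbury identities above, the resulting matrix is $FT_2$. Here $T_2$ is block upper triangular, with diagonal blocks $N_e,N_f,TN_g,TN_g,N_f,N_e$. Therefore $FT_2$ has full column rank. Since $Z^T$ is its last block projected off the other five,

$$\sigma_{\min}(Z^T)\ge\sigma_{\min}(FT_2)>0.\tag{5}$$

Let $x$ lie in the range of $\Pi$. Orthogonality to the first two blocks gives $\Sigma_ex=S_ex$ and $\Sigma_fx=S_fx$. Orthogonality to the next two gives $R^T\Sigma_ex=R^T\Sigma_fx=0$. Hence

$$\Sigma_g^{-1}\Sigma_ex=PS_ex,\qquad \Sigma_g^{-1}\Sigma_fx=PS_fx.$$

Orthogonality to the fifth block gives $L_f\Sigma_g^{-1}\Sigma_ex=0$. It follows that

$$\Sigma_f\Sigma_g^{-1}\Sigma_ex=S_fPS_ex=S_ePS_fx=S_e\Sigma_g^{-1}\Sigma_fx .$$

Consequently $C_g\Pi=L_e\Sigma_g^{-1}\Sigma_f\Pi=L_eQ_eZ$. We have $\Pi Z^+=Z^+$, and $ZZ^+=\mathrm{Id}$ by (5). Therefore

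$$\hat L_e=C_gZ^+Q_e^T=L_eQ_eQ_e^T=L_e.$$

Now take any compatible parameter. By Lemma 13, $\mathrm{col}(A'W'_e)$ contains $\mathrm{col}(C_f)+\mathrm{col}(C_g)$, which has dimension $11r$. So this parameter also satisfies Assumption 7, and the algorithm returns its $S'$. Hence $S'=S$. ∎

*Proof of Theorem 8(b).* Let $s=|\mathcal I^\star|$, and let $E$ consist of the corresponding columns of $\mathrm{Id}$. Outside a null set, the three variances of each target are distinct. Then

$$\Sigma_f-\Sigma_g=A[\Gamma_f,\Gamma_g,E]\,D\,[\Gamma_f,\Gamma_g,E]^TA^T$$

with $D$ diagonal and nonsingular. Its generic rank is $\min\{p,2r+s\}$. This rank is attained when the nonzero columns of $[\Gamma_f,\Gamma_g]$ are $\min\{2r,p-s\}$ distinct coordinate vectors outside $\mathcal I^\star$. So, generically, (3) is used exactly when $s\le p-3r$.

*Few targets: $s\le p-3r$.* Generically, $[\Gamma_1,\Gamma_2,\Gamma_3,E]$ has full column rank. The projector $\Pi$ in (3) then annihilates $G_f$, $G_g$ and $AE$, while $\Pi G_e$ has rank $r$. Thus $M\Pi=G_eG_e^T\Pi$, and $M\Pi(\Pi M\Pi)^+\Pi M=G_eG_e^T=L_e$.

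*Many targets: $s>p-3r\ge8r$.* We show that Assumption 7 holds generically. The minors of $W_e$ are rational in the parameters, so one example of full rank suffices for each $e$.

Let $x,y,z$ be the variances of a given variable in environments $e,f,g$. In the corresponding row of $W_e$, the entries of $\Gamma_e$, $\Gamma_f$ and $\Gamma_g$ are multiplied respectively by

$$\Big(1,\frac yz,\frac zy\Big),\qquad \Big(1,\frac xz,\frac xy,\frac zy\Big),\qquad \Big(1,\frac xy,\frac xz,\frac yz\Big).\tag{6}$$

Each list consists of distinct Laurent monomials, which are linearly independent functions.

Assign three variables to each column of $\Gamma_e$, and four to each column of $\Gamma_f$ and $\Gamma_g$. Choose these $3r$ groups to be disjoint, each with at most one non-target. This is possible because $p\ge11r$ and $s\ge8r$. Let each column be the indicator vector of its group.

After permuting rows and columns, the nonzero part of $W_e$ is block diagonal. Each square block evaluates one list of (6) at the variables of one group. At most one of its rows is prescribed, and that row is nonzero. By linear independence, the target variances can be chosen to make the block nonsingular. Part (a) completes the proof. ∎

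## E Proof of Theorem 9

Below, every exponent $O(1)$ is an absolute constant. Since $\kappa\ge2$, absolute factors are absorbed into powers of $\kappa$.

By Gaussian covariance concentration (Vershynin, 2018, Section 4.7), with probability at least $1-6e^{-t}$,

$$\eta:=\max_e\|\hat\Sigma_e-\Sigma_e\|\le\kappa^{O(1)}\sqrt{(p+t)/n}.$$

(a) The explicit formulas in Appendix D show that $\Sigma_a$, $T$, $N_a$, $T_1$, $T_2$ and their inverses all have norm at most $\kappa^{O(1)}$. Also, $\sigma_{\min}(F)\ge\kappa^{-2}$. We check that each step has a spectral gap of at least $\kappa^{-O(1)}$ at the population input.

*Step 1.* By Lemma 13, the $6r$ nonzero singular values of $C_g$ are at least $\sigma_{\min}(FT_1)^2$.

*Step 2.* Let $u\in\mathrm{col}(C_g)$ and $v\in\mathrm{col}(C_f)$ be unit vectors orthogonal to $\mathrm{col}(G_e)$. Expand $u$ in the columns of $AV_g$. Its coefficients outside the block $G_e$ have norm at least $1/\|AW_e\|$. These coefficients also occur in the expansion of $u-v$ in the columns of $AW_e$. Hence

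$$1-u^Tv=\tfrac12\|u-v\|^2\ge\frac{\sigma_{\min}(AW_e)^2}{2\|AW_e\|^2}.$$

The $(r+1)$st eigenvalue of $\Pi_f+\Pi_g$ is $1+\max_{u,v}u^Tv$. This gives the required gap below 2.

*Step 3.* The matrix of five blocks and $Z^T$ both have smallest singular value at least $\sigma_{\min}(FT_2)$; see (5).

We now apply the standard perturbation bounds (Stewart and Sun, 1990). A perturbation of norm $\delta\le\gamma/4$ moves a spectral or singular projector with gap $\gamma$ by $O(\delta/\gamma)$. It moves the pseudoinverse of a full-rank matrix with smallest singular value $\gamma$ by $O(\delta/\gamma^2)$.

The output does not depend on the choice of orthonormal bases $Q_a$, so we may align them with the population bases. The algorithm has a fixed number of steps. Thus $\|\hat S_e-S_e\|\le\kappa^{O(1)}\eta$ whenever $\eta\le\kappa^{-O(1)}$. Taking $c_0$ large proves (a).

(b) Let $M=S_2S_1^{-1}=A\,\mathrm{diag}(\rho)\,(\mathrm{Id}-B)$. For $i\ne j$, the entry $M_{ji}$ vanishes unless $i$ is an ancestor of $j$. If the edge $i\to j$ is the only directed path from $i$ to $j$, then $M_{ji}=B_{ji}(\rho_i-\rho_j)$.

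For large $c_0$, the proof of (a) gives $\|\hat S_2\hat S_1^{-1}-M\|\le\varepsilon<\tau/2$. The thresholded graph therefore contains the transitive reduction of $\mathcal D^\star$ and is contained in its transitive closure. So any of its topological orders is a causal order.

If $J$ is the set of predecessors of $j$ in this order, then $B_{j,J}=[S_1]_{j,J}[S_1]_{J,J}^{-1}$. Replacing $S_1$ by $\hat S_1$ changes this row by at most $\kappa^{O(1)}\eta\le\varepsilon$, uniformly in $j$ and $J$. Thresholding at $\tau/2$ then recovers $\mathcal D^\star$. ∎

**Optimality of the rate.** Fix $\{\Omega_e,\Gamma_e\}$ satisfying the hypotheses, and let $n\ge p$. Let $B$ vanish outside its last row $(b^T,0)$, with $\|b\|\le1$. All these models satisfy the hypotheses, because $\|A^{\pm1}\|\le2$ and $W_e$ does not depend on $B$.

Even if the latent variables are observed, the Kullback–Leibler divergence between the samples under $b$ and $b'$ is at most $\kappa^{O(1)}n\|b-b'\|^2$. On the other hand, $\|S_1-S_1'\|\ge\|b-b'\|/\kappa$. A ball of radius $\delta$ in $\mathbb R^{p-1}$ contains $2^{p-1}$ points at mutual distance at least $\delta/2$. Fano's inequality with $\delta=\kappa^{-O(1)}\sqrt{p/n}$ gives a minimax lower bound of $\kappa^{-O(1)}\sqrt{p/n}$.

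**Conditioning for random latent effects.** Suppose $\|A^{\pm1}\|$ and $\|\Omega_e^{\pm1}\|$ are bounded by a constant. Suppose also that, for each $e$ and each list in (6), its outer product averaged over the $p$ variables is at least $\alpha\,\mathrm{Id}$, for a constant $\alpha>0$. Let the entries of the $\Gamma_e$ be independent $\mathcal N(0,1/p)$.

For a unit vector $x$, the coordinates of $W_ex$ are independent centered Gaussians. Their variances are $O(1/p)$ and sum to at least $\alpha$. Bernstein's inequality and a $1/4$-net give $\sigma_{\min}(W_e)^2\ge\alpha/2$ with probability at least $1-2\cdot9^{11r}e^{-c_1p}$, for a constant $c_1>0$. Moreover, $\|\Gamma_e\|\le3$ with probability at least $1-e^{-p/2}$. So $\kappa$ is bounded with high probability whenever $r/p$ is below a sufficiently small constant.
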